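# A short proof of Lesch's heat trace theorem for operators of Fuchs type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lesch proved a heat trace expansion with remainder $O(\log t)$ for every non-negative self-adjoint extension of an elliptic operator of Fuchs type. We give a short proof for all orders and weights, including the equivariant case. We cut the cone into shells and estimate each shell in trace norm. The errors form geometric series. The proof also identifies the logarithmic term and leaves a bounded remainder.

## 1. The theorem

Let $\overline M$ be a compact Riemannian manifold of dimension $m$, with interior $M$, boundary $N$ and a product collar $[0,x_0)\times N$. Let $E$ be a Hermitian bundle which on the collar is pulled back from $N$. Let $L_0$ be an elliptic differential operator of order $\mu\ge1$ on $C_c^\infty(M,E)$. On the collar, assume
$$
L_0=x^{-\nu}\sum_{l=0}^{\mu}A_l(x)(-x\partial_x)^l,\qquad \nu>0,\quad A_l\in C^\infty\big([0,x_0),\operatorname{Diff}^{\mu-l}(N,E)\big),
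$$
where $\sum_l A_l(0)\partial_s^l$ is elliptic on $\mathbb R_s\times N$. In the language of [Le], $L_0$ is an elliptic element of $\operatorname{Diff}^{\mu,\nu}_{\rm sm}$. Let $L\ge0$ be any non-negative self-adjoint extension of $L_0$ in $L^2(M,E)$.

Let $g$ be an isometry of $\overline M$ with a smooth unitary lift to $E$, and let $g^*$ be the induced unitary operator. On the collar $g(x,y)=(x,gy)$, so the fixed set $M^g$ is a product there. We do not need $g^*$ to commute with $L$ or $L_0$.

Call a function $\psi$ on $M$ *admissible* if it is bounded, measurable, compactly supported and, near $M^g$, constant along the geodesics normal to $M^g$. The last condition is empty for $g=1$. The *local heat invariants* are the smooth densities $\omega_k$ on $M^g$, for integers $k\le m$, determined by
$$
\operatorname{Tr}(\psi g^*e^{-tL})\sim\sum_{k\le m}t^{-k/\mu}\int_{M^g}\psi\,\omega_k\qquad(t\to0,\ \psi\text{ admissible}).\tag{1}
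$$
Their existence is classical and is reproved in Lemma 2. For $g=1$, $\omega_{m-n}$ is the usual coefficient $a_n$. On a component of $M^g$ of dimension $d$, $\omega_{d-n}$ is Lesch's $\varphi_{j,n}$, and $\omega_k=0$ for $k>d$.

**Theorem.** *The operator $e^{-tL}$ is of trace class for all $t>0$. The densities $\omega_1,\dots,\omega_m$ are integrable on $M^g$. For $0<t\le1$,*
$$
\operatorname{Tr}(g^*e^{-tL})=\sum_{k=1}^m t^{-k/\mu}\int_{M^g}\omega_k\;+\;\frac{\kappa}{\nu}\log\frac1t\;+\;O(1),\tag{2}
$$
*where $\kappa=\lim_{\eta\to0}\int_{M^g\cap\{\eta/e<x\le\eta\}}\omega_0$. The bound on the remainder does not depend on the extension $L$.*

With the last two terms replaced by $O(\log t)$, this is Lesch's main theorem [Le, Theorem 2.4.1].

### Previous proofs

Heat asymptotics on cones go back to Cheeger [Ch] and Brüning–Seeley [BS], for operators of order two. The simplest proof I know of the general statement is Lesch's. It takes the local heat expansion as known and then develops:

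- weighted Sobolev spaces with an embedding theorem (§1.2);
- a Mellin parametrix and an analysis of the domains (§1.3);
- pointwise kernel estimates and a comparison with a model cone (§1.4);
- regularized integrals and an extension of the singular asymptotics lemma of [BS] (§2.1).

Later work goes further with more machinery. Gil [Gil] and Loya [Lo] obtained full expansions when the domain is a weighted Sobolev space. Gil, Krainer and Mendoza treated general domains, not necessarily self-adjoint, under ray conditions. They obtained an expansion of the form (2) in [GKM2] and a full expansion in [GKM3]. These results are stated for $\nu=\mu$ and $g=1$. They rest on parameter-dependent pseudodifferential constructions of the resolvent at the cone tip, such as [GKM1].

### What is new

The contribution is the proof, which needs none of the four developments listed above and no singular pseudodifferential calculus. It rests on two observations.

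1. Plane waves approximate the localized heat operator *in trace norm*, and the only global fact needed is $\|e^{-tL}\|\le1$. The local expansion is therefore uniform over all extensions and all rescaled shells. This handles the region $x\gtrsim t^{1/\nu}$.
2. In the region $x\lesssim t^{1/\nu}$, write $e^{-tL}=e^{-tL/2}e^{-tL/2}$. On each shell, one factor has bounded trace norm by the first observation. The other need only be small in *operator norm*, and this takes a single $L^2$ decay estimate.

The form (2), for all $\nu$ and $g$, is a by-product. I do not obtain the further terms of [GKM3].

The individual techniques are classical. The use of scaling is due to Cheeger [Ch], and working scale by scale is familiar from Ivrii [Iv]. The transport equations in Lemma 1 are those of the parabolic symbol construction, as in [Iw]. The fixed point computation in Lemma 2 is the standard one [Gk, §1.8]. The decay argument in Lemma 3 follows Lax [Lax], Agmon–Nirenberg [AN] and Kondrat'ev [Ko]. That lemma is a scale-invariant version of a weight gain that also appears in [Le, §1.3].

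### Facts used without proof

Besides the spectral theorem and elementary properties of the trace norm $\|\cdot\|_1$, we use three textbook facts.

**(E) Ellipticity.** Let $P$ be elliptic of order $\mu$ on $U$, and let $U'\Subset U$. If $u,Pu\in L^2(U)$, then
$$\|u\|_{H^\mu(U')}\le C\big(\|Pu\|_{L^2(U)}+\|u\|_{L^2(U)}\big).$$
The constant is uniform over smooth families with compact parameter space. On a closed manifold, an elliptic operator with Hermitian principal symbol is Fredholm of index zero from $H^\mu$ to $L^2$.

**(F) Analytic Fredholm theorem** [RS, Theorem VI.14]. If $T(\zeta)$ is an entire family of compact operators and $1+T(\zeta)$ is invertible for one $\zeta$, then its inverse is meromorphic.

**(PW) Paley–Wiener theorem** [RS, Theorem IX.13]. Let $v\in L^2(\mathbb R)$. Suppose $\hat v$ extends to a holomorphic function $V$ on $|\operatorname{Im}\zeta|<2\varepsilon$, with uniformly bounded $L^2$ norms on horizontal lines. Then $e^{\varepsilon s}v\in L^2$, and its Fourier transform is $V(\cdot+i\varepsilon)$. Taking components gives the same statement for functions with values in a Hilbert space.

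All constants below are independent of $t$ and of the extension $L$.

## 2. The local expansion in trace norm

In a bounded chart $\Omega\subset\mathbb R^m$, we trivialize $E$ so that the $L^2$ norm becomes the Euclidean one. Since $L_0$ is non-negative and elliptic, its principal symbol is a Hermitian matrix with $p(z,\xi)\ge c|\xi|^\mu$ for $z$ in any compact set. Put $h=t^{1/\mu}$.

**Lemma 1.** *Let $\phi\in C_c^\infty(\Omega)$. There are matrix-valued Schwartz functions $\beta_n(z,q)$, $n\ge0$, vanishing for $z\notin\operatorname{supp}\phi$, with the following property. For $K>m$, let $B_t$ be the operator with kernel*
$$
\sum_{n<K}h^{n-m}\beta_n\Big(z,\frac{z-\tilde z}{h}\Big)\quad\text{for }(z,\tilde z)\in\Omega\times\Omega,
$$
*and zero elsewhere. Then for $0<t\le1$,*
$$
\|B_t\|_1\le Ch^{-m},\qquad \|e^{-tL}\phi-B_t\|_1\le Ch^{K-m}.
$$

*Proof.* Write
$$e^{-iz\cdot\xi}L_0\,e^{iz\cdot\xi}=p+Q_1+\dots+Q_\mu,$$
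where $Q_l$ is a differential operator in $z$ whose coefficients are homogeneous polynomials of degree $\mu-l$ in $\xi$. Define matrices $b_n(t,z,\xi)$ by the ordinary differential equations
$$
(\partial_t+p)b_n=-\sum_{l=1}^\mu Q_lb_{n-l},\qquad b_n|_{t=0}=\delta_{n0}\,\phi,\tag{3}
$$
with $b_n=0$ for $n<0$. They vanish for $z\notin\operatorname{supp}\phi$. By uniqueness of solutions,
$$
b_n(t,z,\xi)=h^n\,b_n(1,z,h\xi).\tag{4}
$$

For $0\le t\le1$, every $(z,\xi)$-derivative of $b_n$ is bounded by a polynomial in $|\xi|$ times $e^{-ct|\xi|^\mu}$. To see this, use induction on $n$ and on the order of the derivative. Differentiating (3) gives an equation $(\partial_t+p)b=f$ in which $f$ contains only terms already estimated. Variation of constants preserves the bound, because $\|e^{-tp}\|\le e^{-ct|\xi|^\mu}$.

In particular $b_n(1,\cdot,\cdot)$ is a Schwartz function. Let $\beta_n$ be its inverse Fourier transform in $\xi$.

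Put $u_\xi(t)=e^{iz\cdot\xi}\sum_{n<K}b_n$. By (3),
$$
r_\xi:=(\partial_t+L_0)u_\xi=e^{iz\cdot\xi}\sum_{n<K\le n+l}Q_lb_n .
$$
By (4), $(Q_lb_n)(t,z,\xi)=h^{n+l-\mu}(Q_lb_n)(1,z,h\xi)$. Hence, for $0<t\le1$,
$$
\int\|u_\xi(t)\|_{L^2}\,d\xi\le Ch^{-m},\qquad \int\|r_\xi(t)\|_{L^2}\,d\xi\le Ct^{\frac{K-m}{\mu}-1}.\tag{5}
$$
The columns of $u_\xi(t)$ lie in $C_c^\infty(\Omega)$, and so in the domain of $L$. Duhamel's formula and $\|e^{-tL}\|\le1$ give
$$
\int\big\|e^{-tL}(\phi e^{iz\cdot\xi})-u_\xi(t)\big\|_{L^2}\,d\xi\le\int_0^t\!\!\int\|r_\xi(t')\|_{L^2}\,d\xi\,dt'\le Ch^{K-m}.\tag{6}
$$

Finally, put $\hat f(\xi)=\int_\Omega e^{-iz\cdot\xi}f\,dz$. Fourier inversion gives
$$
e^{-tL}\phi f=\int e^{-tL}(\phi e^{iz\cdot\xi})\,\hat f(\xi)\,\frac{d\xi}{(2\pi)^m},\qquad B_tf=\int u_\xi(t)\,\hat f(\xi)\,\frac{d\xi}{(2\pi)^m}.\tag{7}
$$
For fixed $\xi$, an operator $f\mapsto u\hat f(\xi)$ is a sum of rank-one operators, one for each column of $u$. Its trace norm is at most $C\|u\|_{L^2}$. So (5) and (6) prove the lemma. ∎

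**Lemma 2.** *The densities $\omega_k$ in (1) exist and do not depend on the extension. For admissible $\psi$ and $0<t\le1$,*
$$
\|e^{-tL}\psi\|_1\le Ct^{-m/\mu},\qquad
\Big|\operatorname{Tr}(\psi g^*e^{-tL})-\sum_{k=0}^m t^{-k/\mu}\int\psi\,\omega_k\Big|\le Ct^{1/\mu}.
$$

*Proof.* Cover a compact set $X\supset\operatorname{supp}\psi$ by finitely many charts $\Omega$ of two kinds:

- charts with $g\Omega\cap\Omega=\emptyset$;
- Fermi charts $z=(z',z'')\in\Omega'\times\{|z''|<\rho\}$ along a component of $M^g$, of dimension $d$ say. Here $g(z',z'')=(z',Rz'')$, where $R=R(z')$ is orthogonal and $R-1$ is invertible.

Choose cutoffs $\phi_i$ in these charts with $\sum\phi_i=1$ on $X$. Lemma 1 gives the first estimate. Taking adjoints shows that $\psi g^*e^{-tL}$ is of trace class, and its trace is $\sum_i\operatorname{Tr}(\psi g^*e^{-tL}\phi_i)$. Up to $O(h^{K-m})$, we may replace each $e^{-tL}\phi_i$ by the corresponding $B_t$.

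In a chart of the first kind, $\operatorname{Tr}(\psi g^*B_t)=0$.

In a Fermi chart, write $(g^*f)(z)=\gamma(z)f(gz)$ and put
$$
G_n(z,q)=\operatorname{tr}\big[\gamma(z)\,\beta_n\big(gz,(0,Rq-q)\big)\big],\qquad q\in\mathbb R^{m-d}.
$$
This is a Schwartz function, because $R-1$ is invertible. Taking the trace under the integral in (7) gives
$$
\operatorname{Tr}(\psi g^*B_t)=\sum_{n<K}h^{n-m}\int\psi(z)\,G_n(z,z''/h)\,dz .
$$
By admissibility we may replace $\psi(z)$ by $\psi(z',0)$. The error is $O(h^\infty)$, and it is zero if $\psi$ is independent of $z''$ on the whole chart. Substituting $z''=hq$, we obtain
$$
\sum_{n<K}h^{n-d}\int\psi(z',0)\Big[\int G_n\big((z',hq),q\big)\,dq\Big]dz'.
$$
The bracket is smooth in $(z',h)$, including at $h=0$. Taylor's formula in $h$ now gives (1) for all admissible $\psi$ supported in $X$. Since (1) determines the densities, they agree for different $X$. Taking $K=m+1$ gives the second estimate. ∎

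**Uniformity.** In both proofs, the extension entered only through $\|e^{-tL}\|\le1$. Everything else was computed from the coefficients of $L_0$ and from $\gamma$, on the supports of the $\phi_i$. Suppose that the charts, the cutoffs and $\psi$ are fixed, that these coefficients and $\gamma$ depend smoothly on a parameter $\lambda\in[0,1]$, and that $p$ stays positive definite. Then the constants are uniform in $\lambda$. The computed densities are smooth in $\lambda$, because the induction in Lemma 1 applies equally to $\lambda$-derivatives.

## 3. Shells

Put $x=x_1e^{-s}$ with $x_1=e^{-4}x_0$, so that the open collar is $\{s>-4\}\times N$. Multiplication by $x^{1/2}$ identifies $L^2(dx\,dy)$ with $L^2(ds\,dy)$ and turns $-x\partial_x$ into $\partial_s+\frac12$.

Now move the origin of the $s$-axis to a point $a\ge0$. In the new coordinate,
$$
e^{-\nu a}L_0=e^{\nu s}P_\lambda,\qquad \lambda=e^{-a},\qquad P_\lambda=x_1^{-\nu}\sum_l A_l(\lambda x_1e^{-s})\big(\partial_s+\tfrac12\big)^l.\tag{8}
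$$
On $s\ge-3$, the family $P_\lambda$ is smooth and elliptic for all $\lambda\in[0,1]$. Its principal symbol is positive definite for $\lambda>0$, and hence, by ellipticity, also for $\lambda=0$. The operator $P_0$ is translation invariant. The coefficients of $P_\lambda-P_0$ are $O(e^{-s})$, uniformly in $\lambda$.

For $j\ge0$, let $\chi_j$ be the indicator function of the shell $\{j\le s<j+1\}$, in the original coordinate. Let $\chi_{-1}$ be the indicator function of the rest of $M$. These functions are admissible and commute with $g^*$. Put
$$\tau_j=te^{\nu j},\qquad\text{so that}\qquad tL=\tau_j\,(e^{-\nu j}L).$$

Apply Lemma 2 to $\psi=\chi_j$ and the operator $e^{-\nu j}L$ at time $\tau_j$. Use the charts $\{-1<s-j<2\}\times\Omega_N$, where the $\Omega_N$ are fixed charts of $N$ of the two kinds above, and use translates of fixed cutoffs. By (8), the local data are the values at $\lambda=e^{-j}$ of a smooth family on $[0,1]$. The constants are therefore independent of $j$.

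Thus for $0<t\le1$ and $\tau_j\le1$,
$$
\|e^{-tL}\chi_j\|_1\le C\tau_j^{-m/\mu},\tag{9}
$$
$$
\Big|\operatorname{Tr}(\chi_jg^*e^{-tL})-\sum_{k=0}^mt^{-k/\mu}\int\chi_j\,\omega_k\Big|\le C\tau_j^{1/\mu}.\tag{10}
$$
For $j=-1$ these estimates are Lemma 2 itself.

The heat invariants of $e^{-\nu j}L$ are $e^{\nu jk/\mu}\omega_k$. Their smoothness in $\lambda=e^{-j}$ gives
$$
\int\chi_j|\omega_k|\le Ce^{-\nu jk/\mu}\quad(1\le k\le m),\qquad \int\chi_j\,\omega_0=\kappa+O(e^{-j}).\tag{11}
$$
So $\omega_1,\dots,\omega_m$ are integrable. The argument for (11) works for all real $j\ge0$, so the limit defining $\kappa$ exists.

## 4. Decay at the tip

**Lemma 3.** *There is $\varepsilon>0$ such that $\|\chi_je^{-tL}\|\le C\tau_j^{-\varepsilon/\nu}$ for all $j\ge0$ and $0<t\le1$.*

*Proof.* **Step 1: freezing the coefficients.** Write $t=e^{-\nu a}$. Let $u=e^{-tL}u_0$ with $\|u_0\|=1$, and let $f=tLu$. By the spectral theorem, $\|u\|\le1$ and $\|f\|\le1$.

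Move the origin to $a$. Since $L\subset L_0^*$, equation (8) gives $P_\lambda u=e^{-\nu s}f$ in the sense of distributions. Apply (E) to the pair $\{-2<s<1\}\Subset\{-3<s<2\}$ and to its translates by $n=1,2,\dots$. The constant is uniform, because translation by $n$ replaces $P_\lambda$ by $P_{\lambda e^{-n}}$. Summing squares gives $\|u\|_{H^\mu(s>-2)}\le C$.

Fix a smooth function $\theta(s)$ equal to $0$ for $s\le-1$ and to $1$ for $s\ge0$. Then $v=\theta u$ lies in $H^\mu(\mathbb R\times N)$, and
$$
w:=P_0v=\theta e^{-\nu s}f+[P_\lambda,\theta]u+(P_0-P_\lambda)v .
$$
Hence
$$
\|e^{\delta|s|}w\|\le C,\qquad\delta=\min(1,\nu).\tag{12}
$$

**Step 2: choosing $\varepsilon$.** Define $\hat P(\zeta):H^\mu(N)\to L^2(N)$ by $P_0(e^{is\zeta}\varphi)=e^{is\zeta}\hat P(\zeta)\varphi$. By (E), it is Fredholm of index zero. Applying the estimate in (E) to $e^{is\zeta}\varphi$ (Agmon's trick) gives
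$$
|\zeta|^\mu\|\varphi\|\le C\big(\|\hat P(\zeta)\varphi\|+\|\varphi\|\big)\qquad\text{for }|\operatorname{Im}\zeta|\le1 .
$$
So for large $|\zeta|$ in this strip, $\hat P(\zeta)$ is invertible and $\|\hat P(\zeta)^{-1}\|\le1$ on $L^2(N)$.

Fix one such point $\zeta_0$. Since $\hat P(\zeta)-\hat P(\zeta_0)$ has order less than $\mu$, (F) applies to $\hat P(\zeta)\hat P(\zeta_0)^{-1}$. Thus $\hat P^{-1}$ is meromorphic, with finitely many poles in the strip. Choose $0<\varepsilon<\delta/2$ such that every pole with $|\operatorname{Im}\zeta|\le2\varepsilon$ is real. This choice depends only on $P_0$ and $\nu$.

**Step 3: shifting the line.** By (12), $\hat w(\zeta)=\int e^{-is\zeta}w\,ds$ is holomorphic for $|\operatorname{Im}\zeta|<\delta$, with bounded $L^2$ norms on horizontal lines.

The meromorphic function $V=\hat P^{-1}\hat w$ equals $\hat v$ almost everywhere on $\mathbb R$. It is therefore square integrable there, and so **it has no real poles**. Hence $V$ is holomorphic on $|\operatorname{Im}\zeta|\le2\varepsilon$. Outside a compact part of this strip we have $\|V\|\le\|\hat w\|$, so (PW) applies.

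Since $\hat P^{-1}$ is bounded on $\mathbb R+i\varepsilon$, Plancherel's theorem gives
$$
\|e^{\varepsilon s}v\|\le C\|e^{\varepsilon s}w\|\le C.
$$
In the original coordinate this yields $\|\chi_ju\|\le Ce^{-\varepsilon(j-a)}=C\tau_j^{-\varepsilon/\nu}$ for $j\ge a$. For $j<a$ we have $\tau_j<1$, and the claim is trivial. ∎

## 5. Proof of the theorem

Let $0<t\le1$ and $J=\lceil\nu^{-1}\log(1/t)\rceil$. Then $\tau_j\ge1$ exactly when $j\ge J$.

**The shells $j\ge J$.** The norm $\|e^{-tL}\chi_j\|_1$ is non-increasing in $t$. Since $t\ge e^{-\nu j}$, estimate (9) at time $e^{-\nu j}/2$ gives $\|e^{-tL/2}\chi_j\|_1\le C$. By Lemma 3,
$$
\|\chi_je^{-tL}\chi_j\|_1\le\|\chi_je^{-tL/2}\|\;\|e^{-tL/2}\chi_j\|_1\le C\tau_j^{-\varepsilon/\nu}.\tag{13}
$$
The sum over $j\ge J$ is a geometric series, bounded independently of $t$.

Together with (9), this shows that the positive operator $e^{-tL}$ has finite trace $\sum_{j\ge-1}\operatorname{Tr}(\chi_je^{-tL}\chi_j)$. It is therefore of trace class for $t\le1$, and hence for all $t>0$.

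Since $\operatorname{Tr}(\chi_jg^*e^{-tL})=\operatorname{Tr}(g^*\chi_je^{-tL}\chi_j)$, estimate (13) also shows that the shells $j\ge J$ contribute $O(1)$ to $\operatorname{Tr}(g^*e^{-tL})$.

**The shells $j<J$.** Here (10) applies, and the errors $C\tau_j^{1/\mu}$ again form a bounded geometric series. Hence
$$
\operatorname{Tr}(g^*e^{-tL})=\sum_{k=0}^m t^{-k/\mu}\sum_{-1\le j<J}\int\chi_j\,\omega_k+O(1).
$$
For $k\ge1$, extend the inner sum to all $j\ge-1$. By (11), this changes the right side by at most $C\sum_{j\ge J}\tau_j^{-k/\mu}=O(1)$, and the $k$-th term becomes $t^{-k/\mu}\int_{M^g}\omega_k$.

For $k=0$, (11) shows that the inner sum is
$$\kappa J+O(1)=\frac\kappa\nu\log\frac1t+O(1).$$
This proves (2). ∎

## References

- **[AN]** S. Agmon, L. Nirenberg, Properties of solutions of ordinary differential equations in Banach space, *Comm. Pure Appl. Math.* 16 (1963), 121–239.
- **[BS]** J. Brüning, R. Seeley, Regular singular asymptotics, *Adv. Math.* 58 (1985), 133–148.
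- **[Ch]** J. Cheeger, Spectral geometry of singular Riemannian spaces, *J. Differential Geom.* 18 (1983), 575–657.
- **[Gil]** J. B. Gil, Full asymptotic expansion of the heat trace for non-self-adjoint elliptic cone operators, *Math. Nachr.* 250 (2003), 25–57.
- **[GKM1]** J. B. Gil, T. Krainer, G. A. Mendoza, Resolvents of elliptic cone operators, *J. Funct. Anal.* 241 (2006), 1–55.
- **[GKM2]** J. B. Gil, T. Krainer, G. A. Mendoza, Trace expansions for elliptic cone operators with stationary domains, *Trans. Amer. Math. Soc.* 362 (2010); arXiv:0811.3776.
- **[GKM3]** J. B. Gil, T. Krainer, G. A. Mendoza, Dynamics on Grassmannians and resolvents of cone operators, *Anal. PDE* 4 (2011); arXiv:0907.0023.
- **[Gk]** P. B. Gilkey, *Invariance Theory, the Heat Equation, and the Atiyah–Singer Index Theorem*, Publish or Perish, 1984.
- **[Iv]** V. Ivrii, *Microlocal Analysis and Precise Spectral Asymptotics*, Springer, 1998.
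- **[Iw]** C. Iwasaki, The fundamental solution for pseudo-differential operators of parabolic type, *Osaka J. Math.* 14 (1977), 569–592.
- **[Ko]** V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, *Trudy Moskov. Mat. Obšč.* 16 (1967), 209–292.
- **[Lax]** P. D. Lax, A Phragmén–Lindelöf theorem in harmonic analysis and its application to some questions in the theory of elliptic equations, *Comm. Pure Appl. Math.* 10 (1957), 361–389.
- **[Le]** M. Lesch, *Operators of Fuchs Type, Conical Singularities, and Asymptotic Methods*, Teubner-Texte Math. 136, 1997; arXiv:dg-ga/9607005.
- **[Lo]** P. Loya, On the resolvent of differential operators on conic manifolds, *Comm. Anal. Geom.* 10 (2002), 877–934.
- **[RS]** M. Reed, B. Simon, *Methods of Modern Mathematical Physics*, vols. I and II, Academic Press.
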